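\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmAp}{Theorem A$'$}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmCp}{Theorem C$'$}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\An}{\mathrm{An}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\newcommand{\lau}[1]{(\!(#1)\!)}

\title{Degenerations of amoebae and the open mapping theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

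\begin{abstract}
  We give a short proof of Jonsson's theorem that the hybrid
  analytification of a complex variety, or of a one-parameter family
  of varieties, maps openly to its base. The convergence of scaled
  amoebae to tropical varieties follows, in any codimension and in any
  toric variety. The proof is a reduction to the open mapping theorem
  in one complex variable. It uses no resolution of singularities,
  no affinoid theory and no power series estimates.
\end{abstract}

\maketitle

\section*{Introduction}
The \emph{amoeba} $A_X\subset\R^n$ of a closed subvariety $X$ of the
torus $(\C^*)^n$ is the set of values taken on $X(\C)$ by
\begin{equation*}
  \cL=(-\log|z_1|,\dots,-\log|z_n|),
\end{equation*}
where $|\cdot|=|\cdot|_\infty$ is the usual absolute value~\cite{GKZ}.
The same formula makes sense over other valued fields. If $X$ is defined
over a complete valued field $K$, its \emph{tropicalization} is the
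union of the sets $\cL(X(L))$ over all valued extensions $L$ of $K$.
For a complex variety, we write $X^{\trop}$ for the tropicalization with
respect to the trivial norm $|\cdot|_0$, which equals $1$ on $\C^*$.
\begin{ThmA}
  For every closed subvariety $X\subset(\C^*)^n$, the scaled amoebae
  $\rho\cdot A_X$ converge to $X^{\trop}$ as $\rho\to0+$.
\end{ThmA}
Limits of sets are taken in the sense of Kuratowski, see~\S\ref{S1}.
A \emph{variety} is a separated scheme of finite type, possibly
reducible or nonreduced.

The torus can be replaced by any toric variety $Y$. Then $\R^n$ is
replaced by a partial compactification $Y^{\trop}$, to which $\cL$ and
the scaling action extend, see~\S\ref{S3}.
\begin{ThmAp}
  For every closed subvariety $X\subset Y$, the sets $\rho\cdot A_X$
  converge to $X^{\trop}$ in $Y^{\trop}$ as $\rho\to0+$.
\end{ThmAp}
The subvariety can also move. Let $\G_m=\Spec\C[t^{\pm1}]$, and let
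$\cX\subset\G_m\times Y$ be a closed subvariety, with fibers
$X_a\subset Y$ for $a\in\C^*$. It defines a variety over the field
$\C\lau{t}$, which we equip with the $t$-adic norm such that
$|t|=e^{-1}$. Let $\cX^{\trop}\subset Y^{\trop}$ be the tropicalization
of this variety, and put
\begin{equation*}
  \rho_a:=\frac1{\log|a|_\infty^{-1}}\in(0,1]
  \quad\text{for $0<|a|_\infty\le e^{-1}$},
\end{equation*}
so that $|a|_\infty^{\rho_a}=e^{-1}$.
\begin{ThmB}
  The sets $\rho_a\cdot A_{X_a}$ converge to $\cX^{\trop}$ as $a\to0$.
\end{ThmB}
Theorem~A goes back to Bergman~\cite{Berg71} and
Bieri--Groves~\cite{BG84}. For hypersurfaces in a torus, Theorem~B was
proved by Rullg{\aa}rd~\cite{Rul01} and Mikhalkin~\cite{Mik04}.
Theorems~A$'$ and~B in general are due to Jonsson~\cite{Jon16}, who
derived them from a property of Berkovich's \emph{hybrid
analytification}~\cite{Berk09}. This is a space $X^{\An}$ with a map
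$\lambda$ to $[0,1]$. The fiber over $\rho>0$ is a copy of $X(\C)$, and
the fiber over $0$ is the Berkovich space of $X$ for the trivial norm.
The main theorem of~\cite{Jon16} is the following, together with its
version for families, Theorem~C$'$ in~\S\ref{S4}.
\begin{ThmC}
  For every complex variety $X$, the projection
  $\lambda\colon X^{\An}\to[0,1]$ is an open map.
\end{ThmC}
The proof in~\cite{Jon16} has three stages. Affinoid theory shows that
valuations of maximal rational rank are dense in $\lambda^{-1}(0)$.
Resolution of singularities makes such a valuation monomial.
Power series estimates then show that it is a limit of complex
polycircles. For families, the proof also uses Nagata's compactification
theorem and Douady's theorem on flat maps.

\smallskip
The aim of this note is to prove all five theorems without any of these
tools. The idea is that the inequality $|g|<1$ is unaffected when the
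absolute value is raised to a positive power. On the locus where a
parameter $t$ has norm $e^{-1}$, any neighborhood of a non-Archimedean
point $x$ can be shrunk to one defined by inequalities
$|g_1|<1,\dots,|g_\ell|<1$. The ultrametric inequality at $x$ forces the
origin to lie in the Zariski closure of the image of
$(t,g_1,\dots,g_\ell)$. By the open mapping theorem, $t$ takes every
small value on this closure near the origin, and the complex points so
obtained lie in the given neighborhood.

This is Proposition~\ref{P:key}, and the rest is formal. The argument
applies directly to every point $x$, so no density theorem is needed.
From algebraic geometry it uses only Krull's principal ideal theorem and
the normalization of a curve.

\smallskip
We now describe related work and the sources of the ingredients.
Morgan and Shalen~\cite{MS84} studied valuations as limits of complex
points. Openness in the hybrid setting can also be approached through
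the general theory of analytic spaces over Banach rings, see
Poineau~\cite[Cor.~6.8]{Poi13} and
Lemanissier--Poineau~\cite[Ch.~6]{LP24}. That theory covers many more
base rings, and rests on Weierstrass division and an analytic Noether
normalization. It underlies the compactification of $X(\C)$ constructed
in~\cite{Poi25}.

Rescaling coordinates by powers of $t$ and taking a closure is the
standard construction of initial degenerations in tropical geometry, see
for example~\cite{Gub13}. Viewing $\{|g_i|<1\}$ as the set of points
that reduce to a closed point of a model is likewise standard in rigid
geometry. The closest precedent we know for our argument is Katz's proof
of the tropical lifting lemma~\cite[Lemma~4.15]{Kat09}, which cuts a
flat degeneration down to a curve in order to produce a Puiseux point.
The open mapping theorem on singular varieties (Lemma~\ref{L:open}) is
classical, and much more general forms appear in~\cite{Dou68,MB12}. Our
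contribution is the observation that these devices give Theorems~C
and~C$'$ directly. The passage from there to amoebae
follows~\cite{Jon16}, and is included with proofs.

\smallskip
Section~\ref{S1} contains a criterion for the convergence of sets.
In~\S\ref{S2} we prove the key proposition and Theorem~C.
Theorem~A$'$, and with it Theorem~A, is deduced in~\S\ref{S3}.
Theorems~C$'$ and~B are proved in~\S\ref{S4}.

\section{Limits of subspaces}\label{S1}
Let $B$ and $T$ be Hausdorff spaces, and fix a point $0\in B$.
\begin{Def}
  Let $(S_b)_{b\in B}$ be subsets of $T$. Then $S_b$ \emph{converges} to
  $S_0$ as $b\to0$ if the following hold.
  \begin{itemize}
  \item[(i)] Each neighborhood of a point of $S_0$ meets $S_b$ for all
    $b$ near $0$.
  \item[(ii)] Each point of $T\setminus S_0$ has a neighborhood that is
    disjoint from $S_b$ for all $b$ near $0$.
  \end{itemize}
\end{Def}
Call a map $q$ \emph{open at} a point $z$ if it sends neighborhoods of
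$z$ to neighborhoods of $q(z)$. A map is open exactly when it is open at
every point.
\begin{Lemma}\label{L:limit}
  Let $q\colon Z\to B$ and $\tau\colon Z\to T$ be continuous maps.
  Suppose that $q$ is open at every point of $q^{-1}(0)$, and that every
  point of $T$ has a neighborhood $Q$ with $\tau^{-1}(Q)$ compact.
  Then $S_b:=\tau(q^{-1}(b))$ converges to $S_0$ as $b\to0$.
\end{Lemma}
\begin{proof}
  If $W$ is a neighborhood of a point of $S_0$, then $q(\tau^{-1}(W))$
  is a neighborhood of $0$. This is~(i). Now let $v\notin S_0$, and take
  a neighborhood $Q$ of $v$ as in the statement. The image of
  $\tau^{-1}(Q)$ in $B\times T$ is compact, hence closed, and does not
  contain $(0,v)$. It is therefore disjoint from a neighborhood
  $B_0\times W$ of $(0,v)$ with $W\subset Q$. This gives~(ii).
\end{proof}

\section{Hybrid analytification}\label{S2}
We first recall the definitions from~\cite[\S2]{Berk09}.
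If $X=\Spec A$ is an affine complex variety, a point $x\in X^{\An}$ is a
multiplicative seminorm $|\cdot|_x$ on $A$ that is bounded on $\C$ by
$\max\{|\cdot|_\infty,|\cdot|_0\}$. The topology is that of pointwise
convergence. For general $X$ one glues these spaces along an affine open
cover. Morphisms of varieties induce continuous maps.

The restriction of $|\cdot|_x$ to $\C$ is $|\cdot|_\infty^\rho$ for a
unique $\rho\in[0,1]$, where $|\cdot|_\infty^0$ means $|\cdot|_0$.
This exponent is a continuous function $\lambda(x)=\log|e|_x$ of $x$.

\subsection{Archimedean fibers}
Let $X^h$ be the set $X(\C)$ with its Euclidean topology. The formula
\begin{equation*}
  |f|_{s(\rho,\eta)}:=|f(\eta)|_\infty^\rho
\end{equation*}
defines a continuous map $s\colon(0,1]\times X^h\to X^{\An}$, compatible
with morphisms of varieties. By the Gelfand--Mazur theorem,
$s(\rho,\cdot)$ is a bijection from $X^h$ onto $\lambda^{-1}(\rho)$,
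see~\cite[Lemma~2.1]{Berk09}.

We need one classical fact about $X^h$, and include its proof.
\begin{Lemma}\label{L:open}
  Let $t$ be a regular function on an irreducible affine complex
  variety $V$. If $t\colon V^h\to\C$ is not constant, then it is open.
\end{Lemma}
\begin{proof}
  Fix $\xi\in V^h$. Subtracting a constant, assume $t(\xi)=0$. Among the
  irreducible Zariski closed subsets that contain $\xi$ and are not
  contained in $\{t=0\}$, choose one, $C$, of minimal dimension $d$.
  Clearly $d\ge1$.

  Suppose $d\ge2$. By Krull's principal ideal theorem, the irreducible
  components of $C\cap\{t=0\}$ have dimension $d-1\ge1$. Pick a point
  other than $\xi$ on each of them, and a regular function $g$ that
  vanishes at $\xi$ but at none of these points. A component of
  $C\cap\{g=0\}$ through $\xi$ has dimension $d-1$ and is not a
  component of $C\cap\{t=0\}$. So it is not contained in $\{t=0\}$,
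  contradicting the minimality of $d$.

  Thus $C$ is a curve. Let $\nu\colon\tilde C\to C$ be its
  normalization, and pick $\tilde\xi\in\nu^{-1}(\xi)$. The holomorphic
  function $t\circ\nu$ on the Riemann surface $\tilde C^h$ has an
  isolated zero at $\tilde\xi$, so it is open at $\tilde\xi$. As $\nu$ is
  continuous, $t$ is open at $\xi$.
\end{proof}

\subsection{The non-Archimedean fiber}
Write $X^{\an}:=\lambda^{-1}(0)$. A seminorm $x\in X^{\an}$ is trivial on
$\C$. In particular it is bounded on the integers, and so it satisfies
the ultrametric inequality $|f+g|_x\le\max\{|f|_x,|g|_x\}$.
\begin{Prop}\label{P:key}
  Let $t$ be an invertible regular function on a complex variety $X$,
  let $x\in X^{\an}$ satisfy $|t|_x=e^{-1}$, and let $U$ be a
  neighborhood of $x$ in $X^{\An}$. Then, for every sufficiently small
  $a\in\C^*$, there exists $\eta\in X^h$ such that
  \begin{equation*}
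    t(\eta)=a\quad\text{and}\quad s(\rho_a,\eta)\in U.
  \end{equation*}
\end{Prop}
\begin{proof}
  We are free to shrink $U$, and to replace $X$ by an open or closed
  subvariety whose analytification contains $x$. So let $X=\Spec A$, and
  let $U$ be defined by finitely many inequalities $|f|<r$ or $|f|>r$,
  with $f\in A$ and $r>0$. An inequality $|f|>r$ becomes
  $|f^{-1}|<r^{-1}$ once $A$ is replaced by $A[f^{-1}]$. Dividing by the
  prime ideal $\{f\mid|f|_x=0\}$, we may therefore assume that $A$ is a
  domain and that
  \begin{equation*}
    U=\{y\in X^{\An}\mid|f_i|_y<r_i\ \text{for $1\le i\le k$}\}.
  \end{equation*}

  Choose integers $m_i$ and $n_i\ge1$ with $|f_i|_x<e^{m_i/n_i}<r_i$, and
  set $g_i:=t^{m_i}f_i^{n_i}$. Then $|g_i|_x<1$. Let
  $g_{k+1},\dots,g_\ell$ be obtained from a finite set of generators of
  the $\C$-algebra $A$ by multiplying them by a power of $t$ so high that
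  $|g_i|_x<1$ for these indices as well. For $y\in X^{\An}$ we have
  \begin{equation}\label{e:inU}
    |t|_y=e^{-1}\ \text{and}\ |g_i|_y<1\ \text{for all $i$}
    \quad\Longrightarrow\quad y\in U.
  \end{equation}

  Consider the subring $R:=\C[t,g_1,\dots,g_\ell]$ of $A$. It is a domain
  and $R[t^{-1}]=A$. Hence $V:=\Spec R$ is irreducible, and $X$ is its
  nonempty open subset $\{t\ne0\}$. By the ultrametric inequality,
  $|\cdot|_x<1$ on every polynomial in $t,g_1,\dots,g_\ell$ without
  constant term. The ideal $(t,g_1,\dots,g_\ell)$ of $R$ therefore does
  not contain $1$, so these functions have a common zero $\xi\in V^h$.

  The function $t$ vanishes at $\xi$ but not on $X$, so it is not
  constant on $V^h$. By Lemma~\ref{L:open}, it maps the neighborhood
  \begin{equation*}
    W:=\{\eta\in V^h\mid|g_i(\eta)|_\infty<1\ \text{for all $i$}\}
  \end{equation*}
  of $\xi$ onto a neighborhood of $0$ in $\C$. For each small $a\ne0$
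  there is thus a point $\eta\in W$ with $t(\eta)=a$, and $\eta\in X^h$
  because $a\ne0$. The point $y:=s(\rho_a,\eta)$ satisfies
  $|t|_y=|a|_\infty^{\rho_a}=e^{-1}$ and
  $|g_i|_y=|g_i(\eta)|_\infty^{\rho_a}<1$. It lies in $U$
  by~\eqref{e:inU}.
\end{proof}

\subsection{Proof of Theorem~C}
Each point outside $X^{\an}$ lies on a continuous section
$s(\cdot,\eta)$ of $\lambda$ over $(0,1]$, so $\lambda$ is open there.

Now let $U$ be a neighborhood in $X^{\An}$ of a point $x\in X^{\an}$. We
may assume $X=\Spec A$. Extend $x$ to $A[t^{\pm1}]$ by
\begin{equation*}
  \Bigl|\sum_jf_jt^j\Bigr|_{x'}:=\max_j|f_j|_x\,e^{-j}.
\end{equation*}
This seminorm is multiplicative by Gauss's lemma. It is therefore a point
$x'\in(\G_m\times X)^{\an}$ above $x$, with $|t|_{x'}=e^{-1}$. Apply
Proposition~\ref{P:key} to $x'$ and the preimage of $U$ in
$(\G_m\times X)^{\An}$, taking $a=e^{-1/\rho}$. Projecting to $X^{\An}$,
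we find that $U$ meets $\lambda^{-1}(\rho)$ for all small $\rho>0$.
Hence $\lambda$ is open at $x$.\qed

\section{Tropicalization in toric varieties}\label{S3}
A complex toric variety $Y$ is covered by affine charts
$Y_\sigma=\Spec\C[S_\sigma]$, one for each cone $\sigma$ of its fan. Here
$S_\sigma$ is a finitely generated monoid, and we write $\chi^m$ for the
character attached to $m\in S_\sigma$. Let $Y_\sigma^{\trop}$ be the space
of monoid homomorphisms $S_\sigma\to\R\cup\{+\infty\}$, with the topology
of pointwise convergence. These spaces are the open charts of a Hausdorff
space $Y^{\trop}$, on which $\R_+^*$ acts by scaling;
see~\cite[\S4.1]{Ful93} and~\cite[\S3]{Pay09}. For $Y=(\C^*)^n$ we get
$\R^n$.

\subsection{The tropicalization map}
A point $x\in Y_\sigma^{\An}$ defines the homomorphism
$m\mapsto-\log|\chi^m|_x$. This gives a continuous map
\begin{equation*}
  \trop\colon Y^{\An}\to Y^{\trop}.
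\end{equation*}
The preimage of $Y_\sigma^{\trop}$ is $Y_\sigma^{\An}$, because the charts
are glued along the corresponding open sets $\{\chi^m\ne0\}$ and
$\{v\mid v(m)<+\infty\}$. The same formula, applied to points with values
in a valued field $L$, is the map $\cL\colon Y(L)\to Y^{\trop}$ used in
the introduction.

The next statement is the usual properness of tropicalization,
compare~\cite[Lemma~2.1]{Pay09} and~\cite[Prop.~3.1]{Jon16}.
\begin{Lemma}\label{L:proper}
  Let $X\subset Y$ be a closed subvariety. Every $v\in Y^{\trop}$ has a
  neighborhood $Q$ whose preimage in $X^{\An}$ is compact.
\end{Lemma}
\begin{proof}
  Suppose $v\in Y_\sigma^{\trop}$. Choose generators $m_1,\dots,m_k$ of
  $S_\sigma$ and $c\in\R$ with $v(m_i)>-c$ for all $i$, and let $Q$ be the
  set of $w\in Y_\sigma^{\trop}$ with $w(m_i)\ge-c$ for all $i$. Write
  $X\cap Y_\sigma=\Spec A$. The preimage of $Q$ is the subset of
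  $(\Spec A)^{\An}$ on which $|\chi^{m_i}|\le e^c$ for all $i$. Since the
  $\chi^{m_i}$ generate $A$, the function $|f|$ is bounded there by a
  constant $C_f$, for each $f\in A$. The preimage is thus a subset of
  $\prod_{f\in A}[0,C_f]$ defined by closed conditions, and is compact by
  Tychonoff's theorem.
\end{proof}

\subsection{Proof of Theorems~A and~A$'$}\label{S3.2}
By Theorem~C and Lemma~\ref{L:proper}, we can apply Lemma~\ref{L:limit}
to $Z=X^{\An}$, $q=\lambda$ and $\tau=\trop$. It remains to identify the
sets $S_\rho$.

For $\rho>0$ we have $\trop(s(\rho,\eta))=\rho\cdot\cL(\eta)$, so
$S_\rho=\rho\cdot A_X$. A point of $X$ with values in a valued extension
of $(\C,|\cdot|_0)$ induces a seminorm $x\in X^{\an}$. Conversely, each
$x\in X^{\an}$ arises in this way from its completed residue field, that
is, the completion of the fraction field of $A/\{f\mid|f|_x=0\}$ in an
affine chart $\Spec A$. Hence $S_0=X^{\trop}$. This proves Theorem~A$'$,
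and Theorem~A is the case $Y=(\C^*)^n$.\qed

\section{Families of varieties}\label{S4}
Let $p\colon\cX\to\G_m$ be a morphism of complex varieties, with fibers
$X_a$. We regard $t$ as an invertible function on $\cX$, and set
\begin{equation*}
  \cX^\sharp:=\{x\in\cX^{\An}\mid|t|_x=e^{-1}\}.
\end{equation*}
Let $\Delta_\delta\subset\C$ be the closed disc of radius $\delta$ about
$0$, and put $\Delta:=\Delta_{e^{-1}}$.

As in~\cite[\S4]{Jon16}, we identify $\Delta$ with $\G_m^\sharp$ by
sending $a\ne0$ to $s(\rho_a,a)$, and $0$ to the $t$-adic norm
$e^{-\ord_0}$. This map is bijective, since by the ultrametric inequality
the $t$-adic norm is the only point of $\G_m^{\an}$ with $|t|=e^{-1}$. It
is continuous, since $|f(a)|_\infty^{\rho_a}\to e^{-\ord_0f}$ as $a\to0$
for every Laurent polynomial $f$. As $\Delta$ is compact and
$\G_m^\sharp$ is Hausdorff, it is a homeomorphism.

Thus $p$ induces a continuous map $p^\sharp\colon\cX^\sharp\to\Delta$. Its
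fiber over $a\ne0$ is $\{s(\rho_a,\eta)\mid\eta\in X_a^h\}$, and its fiber
over $0$ is $\cX^\sharp\cap\cX^{\an}$. Let $E\subset\C^*$ be the finite
set of those $a$ for which $X_a$ contains an irreducible component of
$\cX$.
\begin{ThmCp}
  The map $p^\sharp$ is open at every point above $\Delta\setminus E$. In
  particular, it is open above $\Delta_\delta$ for all small $\delta>0$.
\end{ThmCp}
\begin{proof}
  At points above $0$, this is Proposition~\ref{P:key}.

  Let $U\subset\cX^\sharp$ be a neighborhood of a point $s(\rho_a,\eta)$,
  where $a=t(\eta)\notin E$. The map
  $\eta'\mapsto s(\rho_{t(\eta')},\eta')$ from
  $t^{-1}(\Delta)\subset\cX^h$ to $\cX^\sharp$ is continuous, so
  $p^\sharp(U)\supset t(W)\cap\Delta$ for some neighborhood $W$ of $\eta$
  in $\cX^h$. Take an irreducible component of $\cX$ through $\eta$, and
  an affine open neighborhood of $\eta$ in that component. Since
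  $a\notin E$, the function $t$ is not constant there. By
  Lemma~\ref{L:open}, $t(W)$ is a neighborhood of $a$.
\end{proof}

\subsection{Proof of Theorem~B}
Let $\cX$ be closed in the toric variety $\G_m\times Y$, whose tropical
space is $\R\times Y^{\trop}$. Then $\cX^\sharp$ is the preimage in
$\cX^{\An}$ of the closed subset $\{1\}\times Y^{\trop}$. Let
$\tau\colon\cX^\sharp\to Y^{\trop}$ be the induced map. By
Lemma~\ref{L:proper} and Theorem~C$'$, we can apply Lemma~\ref{L:limit}
to $\tau$ and $q=p^\sharp$.

For $a\ne0$, the description of the fibers of $p^\sharp$ gives
$S_a=\rho_a\cdot A_{X_a}$. A point of $\cX\times_{\G_m}\Spec\C\lau{t}$
with values in a valued extension of $\C\lau{t}$ induces a seminorm in
the fiber over $0$. Conversely, the completed residue field of such a
seminorm contains $\C(t)$ with its $t$-adic norm, and hence is a valued
extension of $\C\lau{t}$. As in~\S\ref{S3.2}, it follows that
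$S_0=\cX^{\trop}$.\qed

\begin{thebibliography}{Berk09}

\bibitem[Berg71]{Berg71}
G.~M.~Bergman.
\newblock\emph{The logarithmic limit-set of an algebraic variety}.
\newblock Trans. Amer. Math. Soc. \textbf{157} (1971), 459--469.

\bibitem[Berk09]{Berk09}
V.~G.~Berkovich.
\newblock\emph{A non-Archimedean interpretation of the weight zero
subspaces of limit mixed Hodge structures}.
\newblock In \emph{Algebra, arithmetic, and geometry: in honor of
Yu.~I.~Manin}, Progr. Math. 269, 49--67. Birkh\"auser, 2009.

\bibitem[BG84]{BG84}
R.~Bieri and J.~R.~J.~Groves.
\newblock\emph{The geometry of the set of characters induced by
valuations}.
\newblock J. Reine Angew. Math. \textbf{347} (1984), 168--195.

\bibitem[Dou68]{Dou68}
A.~Douady.
\newblock\emph{Flatness and privilege}.
\newblock Enseign. Math. \textbf{14} (1968), 47--74.

\bibitem[Ful93]{Ful93}
W.~Fulton.
\newblock\emph{Introduction to toric varieties}.
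\newblock Ann. of Math. Stud. 131. Princeton University Press, 1993.

\bibitem[GKZ]{GKZ}
I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky.
\newblock\emph{Discriminants, resultants, and multidimensional
determinants}.
\newblock Birkh\"auser, 1994.

\bibitem[Gub13]{Gub13}
W.~Gubler.
\newblock\emph{A guide to tropicalizations}.
\newblock In \emph{Algebraic and combinatorial aspects of tropical
geometry}, Contemp. Math. 589, 125--189. Amer. Math. Soc., 2013.

\bibitem[Jon16]{Jon16}
M.~Jonsson.
\newblock\emph{Degenerations of amoebae and Berkovich spaces}.
\newblock Math. Ann. \textbf{364} (2016), 293--311.
\texttt{arXiv:1406.1430}.

\bibitem[Kat09]{Kat09}
E.~Katz.
\newblock\emph{A tropical toolkit}.
\newblock Expo. Math. \textbf{27} (2009), 1--36.
\texttt{arXiv:math/0610878}.

\bibitem[LP24]{LP24}
T.~Lemanissier and J.~Poineau.
\newblock\emph{Espaces de Berkovich globaux: cat\'egorie, topologie,
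cohomologie}.
\newblock Progr. Math. Birkh\"auser, 2024. \texttt{arXiv:2010.08858}.

\bibitem[Mik04]{Mik04}
G.~Mikhalkin.
\newblock\emph{Decomposition into pairs-of-pants for complex algebraic
hypersurfaces}.
\newblock Topology \textbf{43} (2004), 1035--1065.

\bibitem[MB12]{MB12}
L.~Moret-Bailly.
\newblock\emph{Un th\'eor\`eme de l'application ouverte sur les corps
valu\'es alg\'ebriquement clos}.
\newblock Math. Scand. \textbf{111} (2012). \texttt{arXiv:1010.0341}.

\bibitem[MS84]{MS84}
J.~W.~Morgan and P.~B.~Shalen.
\newblock\emph{Valuations, trees, and degenerations of hyperbolic
structures,~I}.
\newblock Ann. of Math. \textbf{120} (1984), 401--476.

\bibitem[Pay09]{Pay09}
S.~Payne.
\newblock\emph{Analytification is the limit of all tropicalizations}.
\newblock Math. Res. Lett. \textbf{16} (2009), 543--556.

\bibitem[Poi13]{Poi13}
J.~Poineau.
\newblock\emph{Espaces de Berkovich sur $\mathbf{Z}$: \'etude locale}.
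\newblock Invent. Math. \textbf{194} (2013), 535--590.

\bibitem[Poi25]{Poi25}
J.~Poineau.
\newblock\emph{Valuative compactifications of analytic varieties}.
\newblock\texttt{arXiv:2503.18643}.

\bibitem[Rul01]{Rul01}
H.~Rullg{\aa}rd.
\newblock\emph{Polynomial amoebas and convexity}.
\newblock Research Reports in Mathematics 8, Stockholm University, 2001.

\end{thebibliography}

\end{document}
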